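\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pack}{\textsc{Pack}}
\DeclareMathOperator{\polylog}{polylog}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A simple $6$-approximation for the packedness of polygonal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2020 Gudmundsson, Sha and Wong showed that the smallest $c$ for which a
polygonal curve in the plane is $c$-packed can be approximated within a factor
of $6+\varepsilon$ in $O((n/\varepsilon^3)^{4/3}\polylog(n/\varepsilon))$ time.
Their proof combines a well-separated pair decomposition with a multi-level data
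structure and an algorithm for counting segment intersections.

We give a short, self-contained proof of a slightly stronger statement: a
deterministic $6$-approximation in $O(n^{4/3}\log^4 n)$ time. The algorithm is a
recursion with three levels, and it needs nothing beyond sorting and scanning.
\end{abstract}

\section{Introduction}

The inputs that make a geometric algorithm slow are often unlike those met in
applications. A realistic input model captures the difference by a parameter,
and to test the model on data one has to be able to compute that
parameter~\cite{BSVK}. For curves, a widely used model is that of Driemel,
Har-Peled and Wenk~\cite{DHW}, who call a curve \emph{$c$-packed} if no ball of
radius $r$ contains more than $cr$ of its length. For constant $c$ they
approximate the Fr\'echet distance between two such curves in near-linear time.
As in~\cite{GSW,HZ}, we take the balls to be axis-aligned cubes.

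Gudmundsson, van Kreveld and Staals~\cite{GKS} compute the smallest such $c$ for
a planar curve with $n$ vertices in cubic time. Gudmundsson, Sha and
Wong~\cite{GSW} gave a near-quadratic $2$-approximation in $\R^d$ and, as their
main result, a $(6+\varepsilon)$-approximation in the plane that takes
$O((n/\varepsilon^3)^{4/3}\polylog(n/\varepsilon))$ time. The latter has two
stages. The first extracts $O(n/\varepsilon^2)$ candidate squares from a
well-separated pair decomposition. The second estimates the length of the curve
in each candidate, using a segment tree with three kinds of associated
structures, one of which relies on Agarwal's algorithm for counting red--blue
segment intersections~\cite{Agarwal}.

Two later papers keep this outline. Har-Peled and Zhou~\cite{HZ} start from the
same candidates and use shifted quadtrees and random sampling to get a
randomised $42$-approximation in $O(n\log^2 n)$ time. A preprint of Aghamolaei,
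Keikha, Ghodsi and Mohades~\cite{AKGM} states a near-linear
$(4+\varepsilon)$-approximation, again from well-separated pairs and length
queries. Its query structure is only outlined, and we have not been able to
verify it.

In this paper we dispense with both stages. We place about $n^{1/3}$
\emph{anchor} points and find the best square centred at each of them. Now take
any square and grow it until it reaches an anchor. Edges with no endpoint inside
the grown square contribute at least as much to its packedness as they did
before, so the anchor accounts for them up to a factor of $2$. The remaining
edges all belong to one of a few precomputed groups of fewer than $n^{2/3}$
edges, and we recurse on these groups. After three levels no edge is left, and
the approximation factor is $2+2+2$.

Several ingredients are known. The sweep around a fixed centre
(Lemma~\ref{lem:sweep}), the monotonicity of a growing cube
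(Lemma~\ref{lem:grow}) and recentring at the cost of a factor $2$ come from the
near-quadratic algorithm of~\cite{GSW}, which builds on~\cite{GKS}. Har-Peled and
Zhou~\cite{HZ} also treat separately the edges that are long and short relative
to a square. The anchors form a weak $\varepsilon$-net for rectangles, built by
the standard method of median lines; see~\cite{AES,Ezra} for more refined
constructions. Our contribution is the inequality of Lemma~\ref{lem:key} and its
recursive use. Everything we need is proved below.

\subsection{Preliminaries and our results}

For $p\in\R^d$ and $r>0$, let $H^p_r=\{x:\|x-p\|_\infty\le r\}$ be the cube with
centre $p$ and radius $r$. Let $E$ be a finite set of segments of positive length,
where overlapping segments are counted separately, and let $|s|$ denote the
Euclidean length of a segment $s$. Define
\[
  \Upsilon_E(H^p_r)=\sum_{s\in E}|s\cap H^p_r|,\qquad
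  \Psi_E(H^p_r)=\frac{\Upsilon_E(H^p_r)}{r},
\]
and
\[
  f_E(p)=\sup_{r>0}\Psi_E(H^p_r),\qquad c(E)=\sup_{p\in\R^d}f_E(p).
\]
Removing segments from $E$ cannot increase any of these quantities. The
\emph{packedness value} $c(\pi)$ of a polygonal curve $\pi$ is $c(E)$ for its set
of edges $E$. A number $v$ is an \emph{$\alpha$-approximate} packedness value if
$c(\pi)/\alpha\le v\le c(\pi)$. We work in the real RAM, with square roots used
only for the lengths of the edges. Logarithms are to base $2$, and the maximum of
an empty set is $0$.

We prove the following two theorems.

\begin{theorem}\label{thm:two}
A $2$-approximate packedness value of a polygonal curve with $n$ vertices in
$\R^d$ can be computed deterministically in $O(dn^2\log(dn))$ time.
\end{theorem}

\begin{theorem}\label{thm:six}
A $6$-approximate packedness value of a polygonal curve with $n$ vertices in
$\R^2$ can be computed deterministically in $O(n^{4/3}\log^4 n)$ time.
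\end{theorem}

Theorem~\ref{thm:six} implies the main result of~\cite{GSW} (Theorem~2 there) for
every $0<\varepsilon\le1$. Theorem~\ref{thm:two} is the other theorem
of~\cite{GSW}, which we obtain along the way. It is stated there with $\log n$ in
place of $\log(dn)$. The two bounds agree when $d$ is at most polynomial in $n$,
and both algorithms sort $O(dn)$ radii per centre.

Section~\ref{sec:two} contains the geometry and proves Theorem~\ref{thm:two}.
Section~\ref{sec:six} proves Theorem~\ref{thm:six}.

\section{Anchors and a $2$-approximation algorithm}\label{sec:two}

We begin with two facts about cubes with a common centre. The first is that the
best of them is easy to find.

\begin{lemma}\label{lem:sweep}
Given a set $E$ of $m\ge1$ segments in $\R^d$ and a point $p$, the value $f_E(p)$
and a radius attaining it can be computed in $O(dm\log(dm))$ time.
\end{lemma}

\begin{proof}
Along a segment, $\|x-p\|_\infty$ is the upper envelope of $2d$ affine functions.
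In $O(d\log d)$ time we can therefore cut the segment into at most $2d$ pieces, on
each of which this distance is affine. A piece of length $w>0$ on which the
distance ranges over $[a,b]$ contributes to $\Upsilon_E(H^p_r)$ the amount
\[
  0\ \text{ if } r<a,\qquad
  w\,\frac{r-a}{b-a}\ \text{ if } a\le r<b,\qquad
  w\ \text{ if } r\ge b.
\]
Let $r_1<\dots<r_N$ be the positive values among all the $a$'s and $b$'s. On each
of the intervals $(0,r_1),[r_1,r_2),\dots,[r_N,\infty)$ we have
$\Upsilon_E(H^p_r)=\alpha r+\beta$ for some constants $\alpha,\beta$. After
sorting, one scan finds all these constants, since each piece changes them at most
twice.

The function $\Psi_E(H^p_r)=\alpha+\beta/r$ is monotone on each interval. It is
constant on the first, where $\beta=0$, and decreasing on the last, where
$\alpha=0$. At each $r_i$ it can only jump upwards. Hence its supremum is attained
at one of the $r_i$, and we evaluate it at all of them during the scan.
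\end{proof}

The second fact is that the contribution of a segment cannot drop before the cube
reaches one of its endpoints.

\begin{lemma}\label{lem:grow}
If $0<r<\rho$ and the segment $s$ has no endpoint in the interior of $H^q_\rho$,
then $|s\cap H^q_r|/r\le|s\cap H^q_\rho|/\rho$.
\end{lemma}

\begin{proof}
Take $q$ to be the origin. We may assume that $s\cap H^q_r$ is a segment $xy$ with
$x\ne y$. Put $u=(y-x)/2$, so that $\|u\|_\infty\le r$. Extend $xy$ to the open
segment $\sigma$ from $x-(\rho/r-1)u$ to $y+(\rho/r-1)u$, which has length
$(\rho/r)|xy|$. By the triangle inequality, every point of $\sigma$ has norm less
than $r+(\rho/r-1)r=\rho$. So $\sigma$ lies in the interior of $H^q_\rho$ and
contains no endpoint of $s$. As $\sigma$ is collinear with $s$ and meets it, we get
$\sigma\subseteq s\cap H^q_\rho$.
\end{proof}

Next we combine these facts into an upper bound on $c(E)$.

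\begin{definition}
A \emph{net} for $E$ consists of a finite non-empty set $P$ of points, called
\emph{anchors}, and a family $\G$ of non-empty subsets of $E$, called
\emph{groups}, with the following property. If the interior of a cube contains no
anchor, then the segments with an endpoint in that interior, if there are any, all
belong to one group.
\end{definition}

\begin{lemma}\label{lem:key}
If $(P,\G)$ is a net for $E$, then
\[
  c(E)\le 2\max_{p\in P}f_E(p)+\max_{G\in\G}c(G).
\]
\end{lemma}

\begin{proof}
Consider any cube $H=H^q_r$. Let $p$ be an anchor nearest to $q$ in the
$L_\infty$-norm, let $\rho=\max\{r,\|p-q\|_\infty\}$, and let $H'=H^q_\rho$. Since
$H'$ contains $p$, it lies in $H^p_{2\rho}$, and so
\[
  \Psi_E(H')\le 2\Psi_E(H^p_{2\rho})\le 2f_E(p).
\]
If $\rho=r$ then $H=H'$ and we are done. Otherwise the interior of $H'$ contains no
anchor, so the set $F$ of segments with an endpoint in that interior is empty or is
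contained in a group. Lemma~\ref{lem:grow} applies to all the other segments, and
hence
\[
  \Psi_E(H)=\Psi_{E\setminus F}(H)+\Psi_F(H)
  \le\Psi_{E\setminus F}(H')+c(F)
  \le 2f_E(p)+\max_{G\in\G}c(G).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The vertices of the curve, with no groups, form a net for its edge set $E$. By
Lemma~\ref{lem:key}, the largest value of $f_E$ at a vertex is a $2$-approximation.
We compute it with $n$ applications of Lemma~\ref{lem:sweep}.
\end{proof}

\section{A fast $6$-approximation algorithm}\label{sec:six}

From now on $d=2$. The net above has many anchors and no groups. We now show that
few anchors suffice if small groups are allowed (Section~\ref{ssec:net}), and then
apply this recursively (Section~\ref{ssec:together}).

\subsection{A small number of anchors}\label{ssec:net}

\begin{lemma}\label{lem:net}
Let $E$ be a set of $m\ge1$ segments in the plane, let $t\ge1$, and put
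$L=3+\log t$. In $O(Lm\log(2m))$ time one can compute a net for $E$ such that
\begin{enumerate}
\item there are at most $2tL$ anchors,
\item every group has fewer than $m/t$ segments, and
\item the sizes of the groups sum to at most $2mL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=\lceil m/t\rceil$. We form groups of endpoints; at the end we discard the
empty groups and replace each endpoint by its segment. Run the following procedure,
starting with the multiset $U$ of all $2m$ endpoints.
\begin{itemize}
\item If $|U|<k$, make $U$ a group and stop.
\item Otherwise, sort $U$ by $y$-coordinate, breaking ties arbitrarily, and draw
horizontal lines through the points of rank $k,2k,\dots,\lfloor|U|/k\rfloor k$. They
cut the plane into open strips, two of which are half-planes. For each strip, make
the points of $U$ in it a group.

Let $\ell$ be the vertical line through a point of $U$ with median $x$-coordinate.
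Place an anchor wherever $\ell$ meets one of the horizontal lines. Recurse on the
points of $U$ strictly to the left of $\ell$, and on those strictly to the right.
\end{itemize}
Since $2m\ge k$, there is at least one anchor.

Let $R$ be an open axis-aligned square that contains no anchor. We show by induction
on $|U|$ that, in every call, the points of $U$ in $R$ (if any) belong to one group.
This is clear if $|U|<k$. If $R$ misses $\ell$, then it lies on one side of $\ell$,
and the induction hypothesis applies to that side. If $R$ meets $\ell$, then it meets
none of the horizontal lines of this call, for otherwise it would contain an anchor.
So $R$ lies in one strip. The claim for the initial call says that we have a net.

Every group has at most $k-1<m/t$ points. A set at depth $i\ge0$ of the recursion has
at most $2m/2^i$ points, and it is split only if it has at least $k\ge m/t$ points,
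which forces $i\le1+\log t$. So there are at most $L$ depths. The sets at one depth
are disjoint. Together they produce at most $2m/k\le 2t$ anchors and groups of total
size at most $2m$, in $O(m\log(2m))$ time.
\end{proof}

\subsection{The recursion}\label{ssec:together}

Let $\pi$ have $n$ vertices, and fix $t=\lceil n^{1/3}\rceil$ for all calls of the
following procedure.

\medskip
\noindent$\Pack(E)$:
\begin{enumerate}
\item Compute a net $(P,\G)$ for $E$ by Lemma~\ref{lem:net}.
\item For each anchor $p\in P$, compute $f_E(p)$ by Lemma~\ref{lem:sweep}.
\item For each group $G\in\G$, call $\Pack(G)$.
\end{enumerate}
The algorithm calls $\Pack$ on the edges of $\pi$ and returns the largest value $v$
computed in Step~2 of any call.

\begin{proof}[Proof of Theorem~\ref{thm:six}]
The initial call, on level~$1$, has fewer than $t^3$ segments. By
Lemma~\ref{lem:net}, a call on level~$2$ has fewer than $t^2$ segments and a call on
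level~$3$ has fewer than $t$. A group of a call on level~$3$ would have fewer than
one segment, so there is no level~$4$.

Every computed value is $\Psi_E(H)$ for some square $H$ and some set $E$ of edges of
$\pi$, so $v\le c(\pi)$. Let $c_i$ be the maximum of $c(E)$ over the calls on
level~$i$. Thus $c_1=c(\pi)$ and $c_4=0$. Applying Lemma~\ref{lem:key} to each call on
level~$i$ gives
\[
  c_i\le 2v+c_{i+1}\qquad(i=1,2,3),
\]
and therefore $c(\pi)\le 6v$.

We have $L=O(\log n)$. A call with $m$ segments has $O(t\log n)$ anchors, so it spends
$O(tm\log^2 n)$ time in Steps~1 and~2. The total number of segments in the calls on
one level is at most $2L$ times that on the previous level, so over all three levels
it is $O(n\log^2 n)$. The running time is thus
$O(tn\log^4 n)=O(n^{4/3}\log^4 n)$.
\end{proof}

\section{Concluding remarks}

The algorithm also finds a witness: the square that attains $v$ has packedness at
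least $c(\pi)/6$ with respect to the whole curve. The proof never uses that the edges
form a curve, so it holds for any set of segments.

The number three plays no special role. For a constant integer $j\ge1$, the choice
$t=\lceil n^{1/j}\rceil$ gives at most $j$ levels, and the same proof yields a
deterministic $2j$-approximation in $O(n^{1+1/j}\log^{j+1}n)$ time. For example, it
gives a factor of $4$ in $O(n^{3/2}\log^3 n)$ time and a factor of $8$ in
$O(n^{5/4}\log^5 n)$ time. It would be interesting to know whether an equally short
argument can avoid the additive loss on each level.

\end{document}
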